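\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,graphicx}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The 145 real nilpotent orbits of the STU model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich, de Graaf, Ruggeri, and Trigiante showed by computer that $\SL_2(\R)^4$ has 145 nonzero nilpotent orbits on $(\R^2)^{\otimes4}$. We give a short proof by hand. A single string of eigenvalues in an 8-dimensional module shows that, up to permuting the tensor factors, there are only eight characteristics. Signs and orientations then separate the real orbits. We also recover the 30 complex orbits, the dimensions and labels of all orbits, and the 101 classes used in the STU model of supergravity.
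\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $G_0=\SL_2(\R)^4$ act on $V=\R^2\otimes\R^2\otimes\R^2\otimes\R^2$. An orbit is called \emph{nilpotent} if it has $0$ in its closure. The nilpotent orbits in $V$ organise the extremal black holes of the STU model \cite{DGRT,RT}, and they form one part of the classification of states of four real qubits \cite{DGMO}. They were determined by Dietrich, de Graaf, Ruggeri, and Trigiante \cite{DGRT} with two computer calculations. The purpose of this paper is to derive their classification from the Jacobson--Morozov theorem and linear algebra.

\subsection{Results and structure of the paper}
We write the standard basis of the $k$-th factor $\R^2$ as $1,t_k$. Then $V$ is the space of real polynomials in $t_1,\dots,t_4$ of degree at most one in each variable. For example, the vector $({+}{-}{+}{-})$ of \cite{DGRT} is $t_2t_4$. Let $d=\diag(1,-1)$, and let $G_0'$ be generated by $G_0$ and $\tau=(d,d,d,d)$. The element $\tau$ changes the sign of every $t_k$.

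\begin{theorem}\label{main}
For each type in Table \ref{tab1} and each distinct rearrangement of its vector $2a$, choose one permutation producing that rearrangement, and apply it to the variables of the listed representatives.
\begin{enumerate}
\item[(a)] The resulting $145$ elements represent every nonzero nilpotent $G_0$-orbit in $V$ exactly once. The orbits have the listed dimensions.
\item[(b)] Two of these elements are $\SL_2(\C)^4$-conjugate if and only if their rearranged vectors $2a$ agree. The $30$ orbits so obtained are all the nonzero complex nilpotent orbits.
\item[(c)] The element $\tau$ fixes each orbit of types 1--5 and exchanges the orbits of types 6--8 in pairs. Hence $G_0'$ has $101$ nonzero nilpotent orbits.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The eight types. All signs are independent, and $\rho=\pm\sqrt3$. In type 4 the number of minus signs must be zero or odd. The vector $2a$ has $m$ rearrangements, and $N$ is the number of listed representatives.}\label{tab1}
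\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{%
\begin{tabular}{c|c|l|l|c|c|c}
type & $2a$ & basis of $V(a)$ & representatives & $m$ & $N$ & $\dim$\\ \hline
1 & $(1,1,1,1)$ & $1$ & $1$ & 1 & 1 & 5\\
2 & $(2,2,0,0)$ & monomials in $t_3,t_4$ & $t_3\pm t_4$ & 6 & 2 & 6\\
3 & $(3,1,1,1)$ & $t_2,\ t_3,\ t_4$ & $t_2\pm t_3\pm t_4$ & 4 & 4 & 8\\
4 & $(4,0,0,0)$ & monomials in $t_2,t_3,t_4$ & $1\pm t_3t_4\pm t_2t_4\pm t_2t_3$ & 4 & 5 & 9\\
5 & $(2,2,2,2)$ & $t_1,\ t_2,\ t_3,\ t_4$ & $t_1\pm t_2\pm t_3\pm t_4$ & 1 & 8 & 9\\
6 & $(4,4,2,2)$ & $t_1,\ t_2,\ t_3t_4$ & $\sqrt3\,(t_1\pm t_2)\pm2t_3t_4$ & 6 & 4 & 10\\
7 & $(4,4,4,0)$ & $t_j,\ t_jt_4\ \ (j=1,2,3)$ & $2t_1\pm t_2(1+\rho t_4)\pm t_3(1-\rho t_4)$ & 4 & 8 & 11\\
8 & $(8,4,4,4)$ & $t_1,\ t_3t_4,\ t_2t_4,\ t_2t_3$ & $\sqrt{10}\,t_1+\sqrt6\,(\pm t_3t_4\pm t_2t_4\pm t_2t_3)$ & 4 & 8 & 12
\end{tabular}}
\end{table}

Section \ref{secback} discusses earlier work, and Section \ref{secsetup} sets up the symmetric pair. In Section \ref{sectriples} we reduce the problem to finding the open orbits in eight small spaces $V(a)$, and in Section \ref{secsep} we find them. Section \ref{secresults} completes the proof. It then computes the labels used in \cite{DGRT} and verifies the representatives printed there.

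\section{Background and earlier work}\label{secback}

\noindent The complex orbits are known from the study of four qubits \cite{VDDV,CD,BDDMR}. The difficulty over $\R$ is to decide how each of them splits. Both methods of \cite{DGRT} start from the complex classification and produce real candidates, either by solving quadratic equations for Cayley triples or by listing carrier algebras for 16 Cartan subalgebras. The candidates are then separated by labels, by signatures of covariant tensors, and by Gr\"obner bases. Those methods are designed for general symmetric pairs, whereas we treat only this classification. The later paper \cite{DGMO} takes its nilpotent orbits from \cite{DGRT}, and we know of no other published proof.

Two further general approaches could be used. Galois cohomology, as in \cite{BGL,DGMO}, requires the complex orbits, their stabilisers, and the cohomology of each stabiliser. The canonical forms of Mehl, Mehrmann, and Xu \cite{MMX} describe the orbits of $\Or(2,2)^2$, a group with 16 components, and these orbits would still have to be split into $G_0$-orbits. Our proof assumes no earlier classification, real or complex.

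Several of its ingredients are known. Lemma \ref{reduce} is the standard reduction to open orbits, due to Kostant and Rallis \cite{KR} and Vinberg \cite{Vin} over $\C$. L\^e \cite{Le} based a general method over $\R$ on this reduction, and that method is the closest to ours. We include a proof of the lemma, since it is short for our group. The alternating strings of Proposition \ref{eight} are the rows of the $ab$-diagrams of \cite{Ohta}, and permutations of the factors are used over $\C$ in \cite{VDDV,CD}. The use of Cayley triples follows \cite{Sek,DGRT}. The five open orbits in type 4 are familiar as charge orbits, see \cite{BFGM}. What we add is to order the characteristic first. One string of eigenvalues then determines all possibilities, and the remaining orbit problems can be solved by inspection.

\section{The framework}\label{secsetup}

\noindent Let $\omega$ be the determinant form on $\R^2$. View $\R^2\otimes\R^2$ as the space of $2\times2$ matrices. The symmetric form $\omega\otimes\omega$ has quadratic form $2\det$, of signature $(2,2)$, and $\SL_2(\R)^2$ acts as the identity component $\SO_0(2,2)$.

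Let $A$ be the product of the first two factors of $V$, with the form $\omega\otimes\omega$. Let $B$ be the product of the last two, with the form $-\omega\otimes\omega$. Put
\[
\g=\so(A\oplus B)=\g_0\oplus\g_1,
\]
where $\g_0=\so(A)\oplus\so(B)=\fsl_2(\R)^4$, and $\g_1$ consists of the elements that send $A$ to $B$ and $B$ to $A$. We identify the $G_0$-modules $V=A\otimes B$ and $\g_1$ by letting $x\otimes y$ act as $u\mapsto(y,u)x-(x,u)y$.

The invariant form $\kappa(X,Y)=\frac12\tr_{A\oplus B}(XY)$ equals $\sum_k\tr(X_kY_k)$ on $\g_0$. On $V$ it equals $\omega^{\otimes4}$, because $\kappa(x\otimes y,x'\otimes y')=-(x,x')(y,y')$. By invariance, the bracket $V\times V\to\g_0$ is therefore determined by
\begin{equation}\label{bracket}
\sum\nolimits_k\tr\bigl([v,w]_kX_k\bigr)=\omega^{\otimes4}(X\cdot v,w)\qquad(X\in\g_0,\ v,w\in V).
\end{equation}
This formula treats the four factors alike. Hence \emph{every permutation of the factors is an automorphism of $\g$}.

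An \emph{$\fsl_2$-triple} $(h,e,f)$ consists of nonzero elements with $[h,e]=2e$, $[h,f]=-2f$, and $[e,f]=h$. It is \emph{homogeneous} if $h\in\g_0$ and $e,f\in V$. We use the structure of finite-dimensional $\fsl_2$-modules, Witt's theorem on extending isometries, and the Jacobson--Morozov theorem in the following form \cite[VIII, \S11, no.~2]{Bou}. Let $e\ne0$ be a nilpotent element of a semisimple Lie algebra $\g$ of characteristic zero. Then some $h\in[e,\g]$ satisfies $[h,e]=2e$, and every such $h$ belongs to an $\fsl_2$-triple $(h,e,f)$.

\section{Characteristics and $\fsl_2$-triples}\label{sectriples}

\subsection{Reduction to open orbits}
For $a\in\R_{\ge0}^4$ let $h_a\in\g_0$ have components $a_k\diag(1,-1)$. It multiplies the monomial $\prod_{k\in I}t_k$ by $\sum_{k\notin I}a_k-\sum_{k\in I}a_k$. Let $V(a)$ be its $2$-eigenspace in $V$, and let $L(a)$ be its centraliser in $G_0$. The $k$-th factor of $L(a)$ is the diagonal subgroup if $a_k>0$, and is $\SL_2(\R)$ if $a_k=0$.

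Let $\Omega(a)\subseteq V(a)$ be the set of all $e$ that lie in a homogeneous triple $(h_a,e,f)$. We call $h_a$ a \emph{characteristic} of such an $e$. The set $\Omega(a)$ is $L(a)$-stable. Its elements are nilpotent, since $\exp(sh_a)e\to0$ as $s\to-\infty$.

\begin{lemma}\label{reduce}
Every nonzero nilpotent $G_0$-orbit meets $\Omega(a)$ for exactly one $a$. The intersection is a single $L(a)$-orbit, and it is open in $V(a)$.
\end{lemma}

\begin{proof}
Let $e$ lie in the orbit. By continuity it has the same characteristic polynomial on $A\oplus B$ as $0$, so it is nilpotent in $\g$. Choose $y\in\g$ with $[[e,y],e]=2e$. We may replace $y$ by its component in $V$, so that $h=[e,y]\in\g_0$. Complete $h,e$ to a triple $(h,e,f)$, and replace $f$ by its component in $V$. This gives a homogeneous triple. Since $\ad h$ is diagonalisable with integer eigenvalues, $h$ is $G_0$-conjugate to a unique $h_a$.

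Let $(h',e,f')$ be another homogeneous triple. Then $h'-h$ lies in $\fn=\g_0\cap\ker(\ad e)\cap[e,\g]$. By $\fsl_2$-theory, $\ad h$ acts on $\fn$ with positive eigenvalues. It has at most one positive eigenvalue on each factor $\fsl_2(\R)$, so $\fn$ is abelian. Choose $z\in\fn$ with $[z,h]=h'-h$. Then $\exp z$ fixes $e$ and sends $h$ to $h'$. Consequently, if $e\in\Omega(a)$ and $ge\in\Omega(a')$, we can adjust $g$ by the stabiliser of $e$ so that $gh_a=h_{a'}$. Then $a=a'$ and $g\in L(a)$.

Finally, for $e\in\Omega(a)$ the map $\ad e$ sends the $0$-eigenspace of $h_a$ in $\g$ onto the $2$-eigenspace. Taking components in $V$ gives $[\mathrm{Lie}\,L(a),e]=V(a)$, so $L(a)e$ is open.
\end{proof}

\subsection{The eight characteristics}
After permuting the factors we may assume that $a$ is decreasing.

\begin{proposition}\label{eight}
If $a_1\ge a_2\ge a_3\ge a_4\ge0$ and $\Omega(a)\neq\emptyset$, then $2a$ is listed in Table \ref{tab1}.
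\end{proposition}

\begin{proof}
Let $(h_a,e,f)$ be a homogeneous triple. The eigenvalues of $h_a$ are $\pm n,\pm p$ on $A$ and $\pm q,\pm r$ on $B$, where
\[
n=a_1+a_2,\qquad p=a_1-a_2,\qquad q=a_3+a_4,\qquad r=a_3-a_4.
\]
These are integers, and $n\geq1$ is the largest. If $u\in A$ is an eigenvector for $n$, then $u,fu,\dots,f^nu$ are nonzero, have eigenvalues $n,n-2,\dots,-n$, and lie alternately in $A$ and $B$. In particular $n\le7$. Moreover, $e$ maps the $(-1)$-eigenspace bijectively to the $1$-eigenspace, exchanging $A$ and $B$. Therefore
\begin{equation}\label{one}
\text{the eigenvalue $1$ has the same multiplicity on $A$ as on $B$.}
\end{equation}

If $n$ is odd, then $-n$ occurs on $B$. So $q=n$, all $a_k$ are equal, and the only eigenvalues are $0,\pm n$. As $n-2$ is one of them, $n=1$. This is type 1.

If $n=2$, then $0$ occurs on $B$, so $r=0$ and $q=2a_3\le2a_2=2-p$. By \eqref{one}, $p=1$ if and only if $q=1$. Hence $(p,q)$ is $(0,0)$, $(1,1)$, $(2,0)$, or $(0,2)$. These are types 2--5.

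If $n=4$, then $p=0$ and the eigenvalues on $B$ are $\pm2,\pm s$ for some $s\ge0$. The quotient of $A\oplus B$ by the span of the string is a 3-dimensional $\fsl_2$-module with eigenvalues $0,\pm s$. So $s\le2$, and $s\neq1$ by \eqref{one}. These are types 6 and 7.

If $n=6$, the string gives $(p,q,r)=(2,4,0)$. This is type 8.
\end{proof}

\subsection{Cayley triples}
Let $\langle\,,\rangle$ be the inner product for which the monomials are orthonormal. Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $v^*=J^{\otimes4}v$, so that $\omega^{\otimes4}(v,w^*)=\langle v,w\rangle$.

\begin{lemma}\label{exist}
For each representative $e$ in Table \ref{tab1}, $(h_a,e,e^*)$ is a homogeneous triple. In particular $e\in\Omega(a)$.
\end{lemma}

\begin{proof}
We have $e\in V(a)$, and $[h_a,e^*]=-2e^*$ because $J$ anticommutes with $\diag(1,-1)$. Write $e=P_k+t_kQ_k$ with $P_k,Q_k$ free of $t_k$. In \eqref{bracket}, let $X$ run through the standard basis of each $\fsl_2(\R)$. This shows that $[e,e^*]=h_a$ is equivalent to
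\[
\langle P_k,Q_k\rangle=0\quad\text{and}\quad |e|^2-2|Q_k|^2=2a_k\qquad(k=1,\dots,4).
\]
The polynomials $P_k$ and $Q_k$ share no monomial, except in type 7 with $k=4$, where $\langle P_4,Q_4\rangle=\rho-\rho=0$. The second equation holds because $(|e|^2;|Q_1|^2,\dots,|Q_4|^2)$ is, in the eight types,
\begin{gather*}
(1;0,0,0,0),\quad(2;0,0,1,1),\quad(3;0,1,1,1),\quad(4;0,2,2,2),\\
(4;1,1,1,1),\quad(10;3,3,4,4),\quad(12;4,4,4,6),\quad(28;10,12,12,12).\qedhere
\end{gather*}
\end{proof}

\section{Separating the real orbits}\label{secsep}

\begin{proposition}\label{open}
For each type, every open $L(a)$-orbit in $V(a)$ contains exactly one of the listed representatives.
\end{proposition}

\begin{proof}
An open orbit meets every dense set, so it suffices to classify the orbits in a dense $L(a)$-stable set containing the representatives. The group $L(a)$ is generated by its identity component and the centre of $G_0$, and this centre acts on $V$ as $\pm1$.

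\emph{Types 1, 3, 5, 6, 8.} Here $L(a)$ is the diagonal torus. The weight of a monomial is the vector in $\{\pm1\}^4$ with $-1$ in the positions of its variables. The weights of the basis of $V(a)$ are linearly independent: their Gram matrix is twice the Cartan matrix of $A_1$, $3A_1$, $4A_1$, $A_3$, $D_4$, respectively. So the identity component rescales the coordinates by arbitrary positive numbers. The orbits of vectors with no zero coordinate are thus the sign patterns, taken up to an overall sign.

\emph{Type 2.} Here $V(a)$ is the space of $2\times2$ matrices, and $L(a)$ acts by $M\mapsto\lambda gMg'$ with $\lambda\ne0$ and $g,g'\in\SL_2(\R)$. The invertible matrices form two orbits, according to the sign of the determinant, and $\det(t_3\pm t_4)=\mp1$.

\emph{Type 7.} Write an element as $t_1u_1+t_2u_2+t_3u_3$, with $u_j$ in the fourth factor $\R^2$. The group acts by $u_j\mapsto\lambda_jgu_j$, with arbitrary $\lambda_j>0$ and $g\in\SL_2(\R)$. Suppose that
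\[
\omega(u_1,u_2),\qquad\omega(u_2,u_3),\qquad\omega(u_3,u_1)
\]
are nonzero. Their signs are invariant, and the $\lambda_j$ can be chosen to make all three numbers $\pm1$. The first number determines $(u_1,u_2)$ up to $\SL_2(\R)$, and the other two then determine $u_3$. So the three signs are a complete invariant. For the representative with signs $s_2,s_3$, the numbers are $2\rho\,(s_2,-s_2s_3,s_3)$. Each of the eight sign patterns occurs once.

\emph{Type 4.} Write an element as $M+t_2M'$, where $M,M'$ are $2\times2$ matrices, and suppose that they span a plane on which the quadratic form $\det$ is nondegenerate. The first two factors of $L(a)$ perform all orientation-preserving changes of the basis $(M,M')$. So we must classify oriented nondegenerate planes under $\SO_0(2,2)$.

By Witt's theorem, $\Or(2,2)$ is transitive on the oriented planes of each signature. Its four components are represented by the identity, a reflection in a positive vector, a reflection in a negative vector, and the product of these. An indefinite plane is fixed pointwise by reflections of both kinds, so the indefinite oriented planes form one $\SO_0(2,2)$-orbit. A definite oriented plane has stabiliser $\SO(2)\times\Or(2)$. This meets exactly two components, and misses that of a reflection in a vector of the plane. Each definite signature thus gives two orbits, which are exchanged by reversing the orientation. There are five orbits in all.

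The representatives have $M=1+s_2t_3t_4$ and $M'=s_3t_4+s_4t_3$ with signs $s_j$. These matrices are orthogonal to each other and have determinants $s_2$ and $-s_3s_4$. If all $s_j=1$, the plane is indefinite. If $s_2s_3s_4=-1$, it is definite of sign $s_2$, and the two choices of $(s_3,s_4)$ give its two orientations.
\end{proof}

\section{The classification}\label{secresults}

\subsection{Proof of Theorem \ref{main}}
(a) By Lemma \ref{reduce}, the nonzero nilpotent orbits correspond bijectively to the $L(a)$-orbits in the sets $\Omega(a)$, and these are open in $V(a)$. By Proposition \ref{eight}, after a permutation $2a$ is in Table \ref{tab1}. The listed representatives lie in $\Omega(a)$ by Lemma \ref{exist}, and they meet each of its orbits once by Proposition \ref{open}. The number of orbits is
\[
\sum mN=1+12+16+20+8+24+32+32=145.
\]
Let $\g_i(j)$ be the $j$-eigenspace of $h_a$ in $\g_i$. The map $\ad e\colon\g_0(j)\to\g_1(j+2)$ is injective for $j<0$ and surjective for $j\ge0$. So $\dim G_0e$ is the number of nonzero $a_k$ plus the number of monomials with eigenvalue at least $2$. This gives $4+1$, $2+4$, $4+4$, $1+8$, $4+5$, $4+6$, $3+8$, and $4+8$.

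(b) The proofs of Lemma \ref{reduce} and Proposition \ref{eight} also work over $\C$. There an open orbit in $V(a)\otimes\C$ is Zariski open, hence unique. So each of the $\sum m=30$ vectors $a$ gives exactly one complex orbit.

(c) The element $\tau$ normalises $G_0$ and commutes with the permutations, and $e$ is $G_0$-conjugate to $-e$. In types 1--5 each representative satisfies $\tau e=\pm e$. In types 6--8, $-\tau e$ is a different representative in the same row. So $G_0'$ has $57+88/2=101$ nonzero nilpotent orbits.\qed

\subsection{The labels}
In \cite{DGRT} the orbits carry $\alpha$-, $\beta$-, $\gamma$-, and $\delta$-labels. The proof above does not need them, but they can be read off from Table \ref{tab1}.

The $\gamma$-label lists the values of the simple roots of $\g_0$ on $h_a$, so it is $2a$. The $\alpha$-label is the weighted Dynkin diagram in $D_4$. To find it, bring $(a_1+a_2,a_1-a_2,a_3+a_4,a_3-a_4)$ to the form $\mu_1\ge\mu_2\ge\mu_3\ge|\mu_4|$ by a permutation and an even number of sign changes. The label is then $(\mu_1-\mu_2,\mu_2-\mu_3,\mu_3+\mu_4,\mu_3-\mu_4)$. The $\delta$-label just numbers the orbits whose other labels agree.

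For the $\beta$-label, let $\theta$ be conjugation by $(J\otimes J)\oplus(-J\otimes J)$ on $A\oplus B$. This is a Cartan involution of $\g$, and $\theta v=-v^*$ on $V$. So the triples of Lemma \ref{exist} are Cayley triples, that is, $f=-\theta e$. The fixed algebra $\fk\cong\so(4)\oplus\so(4)$ is a sum of four ideals $\fk_j\cong\mathfrak{su}(2)$. Let $x_j$ be the component of $e-e^*$ in $\fk_j$. The $\beta$-label consists of the numbers $\beta_j\ge0$ for which $\ad x_j$ has eigenvalues $0,\pm i\beta_j$ on $\fk_j$.

\begin{proposition}\label{beta}
Let $\eta^j\in\{\pm1\}^4$ have $-1$ in position $j$ only. With a suitable fixed numbering of the ideals $\fk_j$, every homogeneous triple $(h,e,e^*)$ has $\beta_j=|e(i\eta^j)|$, the absolute value of the polynomial $e$ at the point $i\eta^j$.
\end{proposition}

\begin{proof}
The vectors $z_\eta=\prod_k(1+i\eta_kt_k)$, with $\eta\in\{\pm1\}^4$, are weight vectors for the Cartan subalgebra $\fk\cap\g_0=\so(2)^4$ of $\fk$. They satisfy $\theta z_\eta=-\eta_1\eta_2\eta_3\eta_4z_\eta$. So the root vectors of $\fk$ are the $z_{\pm\eta^j}$, and we may number the ideals so that $\fk_j\cap V$ is spanned by the real and imaginary parts of $z_{\eta^j}$. These are orthogonal and have squared length $8$. Their inner products with $e$ are the real and imaginary parts of $e(i\eta^j)$. As $x_j$ is twice the orthogonal projection of $e$ to this plane, $|x_j|^2=|e(i\eta^j)|^2/2$. On the other hand, $x_j$ acts on $A\oplus B$ with eigenvalues $\pm i\beta_j/2$, each twice, and four zeros. Hence $|x_j|^2=-\kappa(x_j,x_j)=\beta_j^2/2$.
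\end{proof}

Substituting the representatives gives Table \ref{tab2}. Since $|e(-i\eta)|=|e(i\eta)|$, the pairs in Theorem \ref{main}(c) are exactly the pairs of orbits of types 6--8 that differ only in their $\delta$-label. This is the identification rule stated in \cite{DGRT}.

\begin{table}[ht]
\caption{Labels of the representatives in Table \ref{tab1}. Square brackets stand for all distinct rearrangements.}\label{tab2}
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|l}
type & rows in \cite[Table I]{DGRT} & $\alpha$-label & $\beta$-labels\\ \hline
1 & 1 & $(0,1,0,0)$ & $(1,1,1,1)$\\
2 & 2--7 & $(2,0,0,0)$ & $(2,2,0,0)$ and $(0,0,2,2)$\\
3 & 8--11 & $(1,0,1,1)$ & $[3,1,1,1]$\\
4 & 12--15 & $(0,2,0,0)$ & $[4,0,0,0]$, and $(2,2,2,2)$ once\\
5 & 16 & $(0,2,0,0)$ & $[4,0,0,0]$, and $(2,2,2,2)$ four times\\
6 & 17--22 & $(2,2,0,0)$ & $(2,2,4,4)$ and $(4,4,2,2)$, each twice\\
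7 & 23--26 & $(2,0,2,2)$ & $[4,4,4,0]$, each twice\\
8 & 27--30 & $(2,2,2,2)$ & $[8,4,4,4]$, each twice
\end{tabular}
\end{table}

\subsection{Comparison with the original table}
The representatives in \cite[Table I]{DGRT} have coefficients $\pm1$, and our proof verifies them too. We correct two misprints in the arXiv version: the $\gamma$-label in row 2 should be $(0,0,2,2)$, and the double sign in the last entry of row 15 should be $+$.

Apply $(1,1,J,J)\in G_0$. Up to a factor $\pm1$, it reverses the last two signs of each basis vector $(\pm\pm\pm\pm)$. It carries the entries of each row into $V(a)$, where $2a$ is the $\gamma$-label of that row. There they take the following forms.
\begin{itemize}
\item In types 1, 3, 5, 6, 8 they run through all sign patterns, up to an overall sign.
\item In type 2 they have determinants $1$ and $-1$.
\item In type 7 they are the eight triples $(u,\pm u',\pm u\pm u')$, up to a fixed reordering, where $u,u'$ is a basis of $\R^2$.
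\item In type 4 they consist of a diagonal and an antidiagonal matrix. One pattern of the four signs has product $1$, and the others are the four patterns with product $-1$, up to an overall sign.
\end{itemize}
By the proof of Proposition \ref{open}, each row meets each open $L(a)$-orbit exactly once. So that table is complete and irredundant. Its $\beta$-labels agree with Proposition \ref{beta} when the ideals are taken in the order $\fk_2,\fk_1,\fk_4,\fk_3$.

\begin{remark}
In \cite{DGRT} the number 101 is attached to a group written $\SO(2,2)^2$. This should be read as $(\SO(2,2)\times\SO(2,2))\cap\SO_0(4,4)$, which is the image of our $G_0'$. The identity component has the same 145 orbits as $G_0$. The full group $\SO(2,2)\times\SO(2,2)$ has fewer than 101, because $(d,d,1,1)$ joins the distinct $G_0'$-orbits of $t_2+t_3$ and $t_2-t_3$.
\end{remark}

\end{document}
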